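\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Linear and Steinberg groups over Leavitt algebras]{General linear and Steinberg groups over Leavitt algebras with arbitrary coefficients}
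\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $A=L_B(1,d)$, where $d\geq2$ and $B$ is any unital ring. We show that $\GL_r(A)\to\GL(A)$ is an integral homology isomorphism for every $r\geq1$, and that $\St_r(A)\to\GL_r(A)$ has kernel $K_2(A)$ and cokernel $K_1(A)$ for every $r\geq2$. If $d=2$ and $B$ is regular Noetherian, for instance $B=\Z$, the general linear groups are therefore acyclic and coincide with the Steinberg groups from rank two on. Both theorems hold for all properly infinite rings satisfying a general position condition, and we determine the finite graphs whose Leavitt path algebras satisfy the first. The condition cannot be omitted: there is a finitely presented ring with $A^2\cong A$ and $\GL(A)$ acyclic whose unit group maps onto $\Z$.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a nonzero unital ring and let $L_B(1,d)=B\otimes_\Z L_\Z(1,d)$ be the Leavitt algebra of type $(1,d)$ over $B$, with $d\geq2$. For $R=L_{\F_2}(1,2)$, Khanh proved that $\GL_r(R)$ is integrally acyclic for $r\geq1$ and that $\St_r(R)\cong\GL_r(R)$ for $r\geq3$ \cite[Theorems~4.4 and~5.4]{Kh26}. Rank two was left open. Since $K_*(R)=0$, these theorems say that the unstable invariants of $R$ agree with the stable ones. We show that this agreement depends neither on the coefficients nor on simplicity, and that it includes rank two.

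A ring $A\ne0$ is \emph{properly infinite} if $A^2$ is isomorphic to a direct summand of $A$. We call it \emph{transversally infinite} if, in addition, for any finitely many right invertible elements $a_i$ there is one $x\in A$ such that every $a_ix$ is left invertible. For such a ring, Theorems~\ref{thm:stability} and~\ref{thm:steinberg} give
$$
\begin{gathered}
H_*(\GL_r(A),\Z)\xrightarrow{\ \cong\ }H_*(\GL(A),\Z)\quad\text{for all }r\geq1,\\
\text{and}\qquad 1\to K_2(A)\to\St_r(A)\to\GL_r(A)\to K_1(A)\to1\quad\text{exact for all }r\geq2.
\end{gathered}
$$
The class contains every $L_B(1,d)$. It also contains the tensor product over a field of a purely infinite simple algebra with any nonzero algebra, and every nonzero exchange ring whose full idempotents are properly infinite. As one consequence, $L_\Z(1,2)^\times$ is a finitely presented acyclic group, isomorphic to $\St_2(L_\Z(1,2))$. Because nilpotent ideals are allowed, we also obtain the homology of these unit groups with coefficients in any bimodule.

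We then examine how far the statements extend. For Leavitt path algebras of finite graphs over commutative rings, Corollary~\ref{cor:graphs} gives a necessary and sufficient condition for the homology isomorphism. One might expect the relation $A^2\cong A$ to suffice for an arbitrary ring. Theorem~\ref{thm:counterexample} disproves this in every rank, even when $\GL(A)$ is acyclic. Theorem~\ref{thm:mn} shows that the exact sequence also fails for the Leavitt algebras $L_K(m,n)$ with $m\geq2$.

Earlier results in degree one are due to Menal and Moncasi for regular rings \cite{MM84} and to Ara, Goodearl and Pardo, who identify $K_1$ of a purely infinite simple ring with its abelianized unit group \cite{AGP02}. Over a field $K$, Khanh and Thanh prove that $L_K(1,d)^\times$ is finitely presented exactly when $K$ is finite \cite{KT26}. The acyclicity theorems of de la Harpe and McDuff \cite{HM83} use infinite sums, which are not available here. The stable groups that we need were computed by Ara, Brustenga and Corti\~nas \cite{ABC09}.

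Operator algebras supply a parallel. The condition by which we verify transversality is an exact form of Kirchberg's squeezing property \cite{Kir}. Blanchard, Rohde and R{\o}rdam asked whether properly infinite $C^*$-algebras are $K_1$-injective \cite{BRR08}, and a negative answer is given in \cite{PI26}. Our counterexample is algebraic and is closer to Gerasimov's work on units of free products \cite{Ger87}, which treats directly finite factors.

Sections~\ref{sec:large}--\ref{sec:stability} follow the plan of \cite{Kh26}: finite families of ordered frames are coned off, and right multiplication on frames is used to discard the additive part of the stabilizers. The weight argument goes back to Quillen \cite[\S11]{Qui72}; compare \cite{NS90,Sch17}. Three changes are needed. Frames are built from a projective module $Z\cong Z^2$ instead of from $A$. The finite field is replaced by one matrix in $\SL_m(\Z)$. The vanishing of stable homology is replaced by the observation that surjective stability forces injective stability.

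In Section~\ref{sec:steinberg}, a covering of the frame complex proves centrality of the Steinberg kernel for a fine decomposition of $A^r$. A Gauss decomposition then transfers centrality to $\St_r(A)$ for all $r\geq2$; related comparisons of block decompositions appear in \cite{LN19,Vor20}. Section~\ref{sec:counter} contains the counterexamples. We do not claim that transversality is necessary for general rings, and we do not compute the homology of $\GL_r(L_K(m,n))$ for $m\geq2$.

\section{Large modules and standard inclusions}\label{sec:large}

Rings are unital, and projective modules are finitely generated right modules. In this section $A$ is properly infinite. A projective module is \emph{large} if it has a direct summand isomorphic to $A$. The first lemma is the module form of an argument of Cuntz \cite{Cun81}.

\begin{lemma}\label{lem:large}
There is a large module $Z$ such that $P\oplus Z\cong P$ for every large $P$. If $P$ is large and $Q$ is projective, then $P\cong Q\oplus Q'$ with $Q'$ large. In particular, every map between projective modules factors through $P$.
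\end{lemma}

\begin{proof}
Write $A\cong A^2\oplus Y$ and put $Z=A\oplus Y$. Then $A\oplus Z\cong A$, which gives the first assertion. If $Q$ is a summand of $A^n$, it is a summand of $Z^n$, and $P\cong Z^n\oplus P$.
\end{proof}

We fix $Z$ and note that $Z^m\cong Z$ for $m\geq1$. For large $P$, the canonical map $\GL(P)\to K_1(A)$ is onto, because every $A^n$ is a summand of $P$. Denote its kernel by $S(P)$. The standard inclusion $S(P)\to S(P\oplus Q)$ is $g\mapsto g\oplus1$, and the union of the groups $S(A^r)$ is the stable elementary group $E(A)$.

\begin{lemma}\label{lem:formal}
Fix a field $\Bbbk$ and a degree $n$, and put $F(P)=H_n(S(P),\Bbbk)$. If $F(P)\to F(P\oplus Z)$ is onto for every large $P$, then $F(P)\to F(P\oplus Q)$ is bijective for all large $P,Q$.
\end{lemma}

\begin{proof}
Choose large modules $P',Q'$ with $P=P'\oplus Z$ and $Q\oplus Q'\cong Z$. Suppose that $y\in F(P)$ vanishes in $F(P\oplus Q)$, and lift it to $y'\in F(P')$. Then $y'$ vanishes in $F(P'\oplus Z\oplus Q\oplus Q')$. This module is isomorphic to $P'\oplus Z$ by the sum of $1_{P'}$ and an isomorphism $Z\oplus Q\oplus Q'\cong Z$. Hence $y=0$, and all the maps in question are injective. In
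$$F(P)\longrightarrow F(P\oplus Q)\longrightarrow F(P\oplus Q\oplus Q')$$
the composite is onto and the second map is injective, so the first map is onto.
\end{proof}

\section{Transversals and ordered frames}\label{sec:frames}

Transversality will be checked one element at a time, using the condition
\begin{equation}\label{eq:squeeze}
\text{for each }a\in A\text{ there are a right invertible }t\text{ and a left invertible }s\text{ with }tas=0.
\end{equation}

\begin{lemma}\label{lem:squeeze}
A nonzero ring satisfying \eqref{eq:squeeze} is transversally infinite. If an algebra $D$ over a commutative ring $K$ satisfies \eqref{eq:squeeze}, so does $B\otimes_KD$ for every $K$-algebra $B$.
\end{lemma}

\begin{proof}
Taking $a=1$ gives a split surjection $t:A\to A$ whose kernel contains the direct summand $sA\cong A$. Thus $A$ is properly infinite.

Let $a_ic_i=1$ for $1\leq i\leq n$. We construct pairs $(t_i,s_i)$ with $t_is_i=1$ and $t_ia_ic_js_j=0$ for $i\ne j$. Begin with $t_i=s_i=1$ and treat the ordered pairs $i\ne j$ in turn. Choose $t,s,t',s'$ with $t(t_ia_ic_js_j)s=0$ and $tt'=s's=1$. Replace
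$$(t_i,s_i)\ \text{ by }\ (tt_i,s_it')\qquad\text{and}\qquad(t_j,s_j)\ \text{ by }\ (s't_j,s_js).$$
This gives the new equation and preserves the earlier ones. At the end, $x=\sum_jc_js_j$ satisfies $t_ia_ix=1$ for all $i$.

If $ta_1s=0$ in $D$, we may apply \eqref{eq:squeeze} to $ta_2s$ and continue. Hence one pair $(t,s)$ annihilates any given finite subset of $D$. The pair $(1\otimes t,1\otimes s)$ then serves for a given finite sum of tensors.
\end{proof}

A purely infinite simple ring is properly infinite, and each of its nonzero elements satisfies $yaz=1$ for some $y,z$ \cite{AGP02}. Any ring with these two properties satisfies \eqref{eq:squeeze}. Indeed, proper infiniteness gives a pair $(t,s)$ for the element $1$, and $(ty,zs)$ is then a pair for $a$.

For Leavitt path algebras we use the conventions of \cite{AAS17}; graphs are nonempty. A \emph{return path} at $v$ is a closed path of positive length meeting $v$ only at its ends. We say that a finite graph satisfies (R) if every sink and every cycle can be reached from a vertex with two distinct return paths. The graph with one vertex and $d\geq2$ loops satisfies (R), and its algebra is $L_B(1,d)$.

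\begin{proposition}\label{prop:graphs}
If a finite graph $E$ satisfies \textup{(R)}, then $L_B(E)$ is transversally infinite for every nonzero ring $B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:squeeze}, it suffices to verify \eqref{eq:squeeze} for $B=\Z$. In each strongly connected component where this is possible, choose one vertex $v$ with return paths $\mu_v\ne\nu_v$. Put $p=\sum v$, $\mu=\sum\mu_v$ and $\nu=\sum\nu_v$. Then $\mu^*\mu=\nu^*\nu=p$ and $\mu^*\nu=\nu^*\mu=0$, so $p$ is properly infinite. The ideal generated by $p$ contains all sinks and all vertices on cycles. A vertex outside this ideal would emit an edge to another such vertex, and iteration would produce a cycle outside it. Thus $p$ is also full, and $ypz=1$ for some $y,z$.

The infinite paths $\mu_v^\infty$ and $\nu_w^\infty$ have no common tail. Otherwise $v=w$ by our choice of vertices, and two successive visits to $v$ would give $\mu_v=\nu_v$. It follows that $(\nu^*)^N\alpha\beta^*\mu^N=0$ for any fixed paths $\alpha,\beta$ and all large $N$. The elements $\alpha\beta^*$ span the algebra, so we may take $t=y(\nu^*)^N$ and $s=\mu^Nz$. Their one-sided inverses are $\nu^Nz$ and $y(\mu^*)^N$.
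\end{proof}

Recall that $A$ is an \emph{exchange ring} if each $a$ admits an idempotent $q\in aA$ with $1-q\in(1-a)A$. The notion is left-right symmetric and passes to corners and quotients. Over such a ring, idempotents lift modulo ideals, right ideals not contained in the radical contain nonzero idempotents, and projective modules have the finite exchange property \cite{Nic77}.

\begin{proposition}\label{prop:exchange}
A nonzero exchange ring in which every full idempotent is properly infinite is transversally infinite.
\end{proposition}

\begin{proof}
The ring $A$ is properly infinite. Every projective module therefore has the form $pA$, and every projective generator is large. Fix right invertible elements $a_1,\dots,a_n$. Call a projective module $P$ \emph{admissible} if some $x:P\to A$ makes every $a_ix$ split injective. Summands of admissible modules are admissible, so it is enough to find an admissible generator.

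Let $P,Q$ be admissible, with maps $x,y$, and write $A=a_1yQ\oplus C$. The exchange property gives $Q=Q'\oplus Q''$ and $C=C'\oplus C''$ with $A=a_1xP\oplus a_1yQ'\oplus C'$. Since $P\cong Q''\oplus C''$, the modules $P\oplus Q'$ and $P\oplus Q$ have the same trace ideal. Repeating this with $Q'$ and $a_2$, and so on, produces an admissible module with that trace ideal. Hence the trace ideals of admissible modules are directed. It remains to show that no maximal ideal $\mathfrak m$ contains them all.

Let $0\ne a\in\bar A=A/\mathfrak m$. Choose an idempotent $p\in A$ with $0\ne\bar p\in a\bar A$. Since $\mathfrak m+ApA=A$, there is an idempotent $q\in\mathfrak m$ with $1-q\in ApA$. The generator $pA\oplus qA$ is large, and reduction modulo $\mathfrak m$ gives $yaz=1$ for some $y,z\in\bar A$. Thus $\bar A$ satisfies \eqref{eq:squeeze}. By Lemma~\ref{lem:squeeze}, there are $x,b_i\in A$ with $b_ia_ix\equiv1$ modulo $\mathfrak m$.

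Put $p_0=1$. Given an idempotent $p_{i-1}\equiv1$, apply the exchange condition in $p_{i-1}Ap_{i-1}$ to $p_{i-1}b_ia_ixp_{i-1}$. It yields an idempotent $p_i\equiv1$ in this corner with $p_i\in Aa_ixp_{i-1}$. Then $a_ix$ is split injective on $p_iA$. Consequently $p_nA$ is admissible, and $p_n\notin\mathfrak m$.
\end{proof}

\begin{definition}
Let $M$ be a large module. A \emph{$k$-frame} in $M$ is a tuple $(v_1,\dots,v_k)$ of maps $Z\to M$ such that $Z^k\to M$ is split injective with large cokernel. The semisimplicial set $X(M)$ has the $k$-frames as its $(k-1)$-simplices, and its face maps omit entries.
\end{definition}

\begin{proposition}\label{prop:frames}
If $A$ is transversally infinite, then $|X(M)|$ is contractible, and $S(M)$ acts transitively on the $k$-frames for every $k\geq1$.
\end{proposition}

\begin{proof}
Frames of every length exist by Lemma~\ref{lem:large}. Consider a nonempty finite subcomplex, and let $\rho_i:M\to Q_i$ be the cokernels of its frames. Choose surjections $\pi:A\to M$ and $\tau_i:Q_i\to A$. The elements $\tau_i\rho_i\pi$ of $A$ are right invertible, so some $x\in A$ makes all the maps $\rho_i\pi x:A\to Q_i$ split injective. Write $A=Z\oplus A'$ with $A'$ large, and let $v$ be the restriction of $\pi x$ to $Z$. Each $\rho_iv$ is split injective with large cokernel. Thus $(v,\sigma)$ is a frame for every frame $\sigma$ of the subcomplex, and the inclusion of the subcomplex extends over its cone. This proves contractibility.

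A complement $C$ of a $k$-frame satisfies $C\cong C\oplus Z^k\cong M$. Hence $\GL(M)$ is transitive on $k$-frames. An automorphism of $C$ corrects the class in $K_1(A)$.
\end{proof}

\section{A stability criterion and its applications}\label{sec:stability}

\begin{theorem}\label{thm:stability}
Let $A$ be transversally infinite and let $r\geq1$. The maps $S(A^r)\to E(A)$ and $\GL_r(A)\to\GL(A)$ induce isomorphisms on integral homology. Moreover, $S(A^r)$ is perfect, it is the commutator subgroup of $\GL_r(A)$, and $B\GL_r(A)^+\to B\GL(A)^+$ is a homotopy equivalence.
\end{theorem}

Let $\Bbbk$ be a prime field. For a $\Bbbk[T^{\pm1}]$-module $V$, write $V_\loc$ for its localization at the prime ideal $(T-1)$. This functor is exact and does not change modules on which $T$ acts trivially. The next lemma adapts Quillen's digit count to integral matrices.

\begin{lemma}\label{lem:weights}
Let $m>n\geq1$. There is $\lambda\in\SL_m(\Z)$ with the following property. If $W$ is any abelian group and $T$ acts on $W^m$ by $\lambda$, then $H_j(W^m,\Bbbk)_\loc=0$ for $1\leq j\leq n$.
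\end{lemma}

\begin{proof}
Let $p$ be the characteristic of $\Bbbk$, or let $p=2$ if $\Bbbk=\mathbb Q$. Choose $\zeta\in\F_{p^m}^\times$ of order $h=(p^m-1)/(p-1)$. Multiplication by $\zeta$ has determinant $\zeta^h=1$ over $\F_p$, so it lifts to some $\lambda\in\SL_m(\Z)$.

A product of $j$ eigenvalues of $\lambda$ modulo $p$, with repetitions allowed, is $\zeta^s$, where $s=\sum_{a=0}^{m-1}c_ap^a$ and $\sum c_a=j$. Suppose that $1\leq j\leq n$. Carrying cyclically preserves $s$ modulo $p^m-1$ and leads to digits $0\leq c_a<p$ with $1\leq\sum c_a<m$. A positive multiple of $h$ below $p^m$ has $m$ equal nonzero digits. Therefore $\zeta^s\ne1$. Reduction modulo a prime above $p$ gives the same conclusion for the complex eigenvalues of $\lambda$.

Suppose first that $W$ is finitely generated. We claim that, for $j\geq1$, every eigenvalue of $T$ on $H_j(W^m,\Bbbk)$ is a product of at least one and at most $j$ eigenvalues of $\lambda$ over $\Bbbk$. For $W=\Z$ the homology is $\bigwedge^j\Bbbk^m$. For $W$ of prime order, either the homology vanishes in positive degrees, or the cohomology ring is generated by $H^1$ and its Bocksteins. The claim holds in these cases. It passes from $W'$ and $W/W'$ to $W$, by the spectral sequence with terms $H_a((W/W')^m,\Bbbk)\otimes H_b((W')^m,\Bbbk)$. This proves the claim, and hence the lemma for finitely generated $W$. Homology and localization commute with directed unions, so the general case follows.
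\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take homology with coefficients in $\Bbbk$. We show by induction on $n$ that $H_n(S(P))\to H_n(S(P\oplus Q))$ is bijective for all large $P,Q$. The case $n=0$ is clear. Let $n\geq1$. By Lemma~\ref{lem:formal}, it suffices to prove that $H_n(S(P))\to H_n(G)$ is onto, where $M=Z\oplus P$ and $G=S(M)$.

Write $P=Z^{n+1}\oplus P'$ with $P'$ large. For $1\leq k\leq n+2$, the first $k$ copies of $Z$ form a frame $\sigma_k$, and the remaining summands form a complement $M_k$. Thus $M_1=P$. The stabilizer of $\sigma_k$ is
$$J_k=\Hom(M_k,Z^k)\rtimes S(M_k).$$
Proposition~\ref{prop:frames} gives a spectral sequence
$$E^1_{p,q}=H_q(G,\Bbbk[X(M)_p])\ \Longrightarrow\ H_{p+q}(G),$$
in which $E^1_{p,q}=H_q(J_{p+1})$ for $p\leq n+1$.

Choose $\lambda$ by Lemma~\ref{lem:weights} and let it act on $Z$ through an isomorphism $Z\cong Z^m$. It lies in $S(Z)$, being a product of elementary matrices. Define
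$$T(v_1,\dots,v_k)=(v_1\lambda^{-1},\dots,v_k\lambda^{-1}).$$
This automorphism of $X(M)$ commutes with $G$ and with the augmentation. The spectral sequence thus consists of $\Bbbk[T^{\pm1}]$-modules, and $T$ acts trivially on its abutment. We have $T\sigma_k=g^{-1}\sigma_k$ for $g=\diag(\lambda,\dots,\lambda,1_{M_k})\in G$. Hence $T$ acts on $H_q(J_k)$ through $h\mapsto ghg^{-1}$. This fixes $S(M_k)$ pointwise and acts by $\lambda$ on
$$\Hom(M_k,Z^k)\cong W^m,\qquad\text{where }W=\Hom(M_k,Z)^k.$$

The actions of $T$ and $S(M_k)$ on $W^m$ commute. By Lemma~\ref{lem:weights}, localization annihilates $H_a(S(M_k),H_j(W^m))$ for all $a$ and $1\leq j\leq n$. The Hochschild--Serre spectral sequence of $J_k$ now shows that inclusion induces
\begin{equation}\label{eq:levi}
H_q(S(M_k))\xrightarrow{\ \cong\ }H_q(J_k)_\loc\qquad\text{for }q\leq n.
\end{equation}

For $k\geq2$, each face of $\sigma_k$ is the translate of $\sigma_{k-1}$ by a signed permutation matrix in $\SL_k(\Z)$. That matrix belongs to $G$ and centralizes $S(M_k)$. Under \eqref{eq:levi}, every face map is therefore induced by the standard inclusion $S(M_k)\to S(M_{k-1})$. For $q<n$ this is a homology isomorphism, by induction. In these rows and for $1\leq p\leq n+1$, the localized differential leaving column $p$ is zero for odd $p$ and bijective for even $p$. Consequently
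$$(E^2_{p,q})_\loc=0\qquad\text{for }1\leq p\leq n\text{ and }q<n.$$
The edge map $H_n(S(P))=(E^1_{0,n})_\loc\to H_n(G)$ is thus onto, and the induction is complete.

Passing to the limit, $S(A^r)\to E(A)$ is a homology isomorphism over every prime field, and hence over $\Z$. In particular, $S(A^r)$ is perfect. The quotients $\GL_r(A)/S(A^r)$ and $\GL(A)/E(A)$ are both $K_1(A)$. This identifies the commutator subgroup, and comparison of Hochschild--Serre spectral sequences gives the homology isomorphism for $\GL_r(A)$. Finally, the map of plus constructions is an isomorphism on fundamental groups and on the homology of universal covers.
\end{proof}

A ring is \emph{regular supercoherent} if its polynomial rings in finitely many variables are regular coherent. Regular Noetherian rings have this property.

\begin{theorem}\label{thm:leavitt}
Let $B\ne0$ be a ring, let $d\geq2$, and put $A=L_B(1,d)$. Then $B\GL_r(A)^+\simeq B\GL(A)^+$ for every $r\geq1$. If $B$ is regular supercoherent, there are exact sequences
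$$0\to K_i(B)/(d-1)\to\pi_iB\GL_r(A)^+\to\{y\in K_{i-1}(B):(d-1)y=0\}\to0\qquad(i\geq1),$$
and $\GL_r(L_B(1,2))$ is integrally acyclic.
\end{theorem}

\begin{proof}
The first assertion combines Proposition~\ref{prop:graphs} with Theorem~\ref{thm:stability}. For regular supercoherent $B$, the spectrum $K(A)$ is the cofiber of $1-d$ on $K(B)$ \cite[Theorem~7.6]{ABC09}. This gives the sequences. When $d=2$, the plus construction is contractible.
\end{proof}

\begin{corollary}\label{cor:graphs}
Let $E$ be a finite graph, let $B\ne0$ be commutative, and put $A=L_B(E)$. If $E$ satisfies \textup{(R)}, then $\GL_r(A)\to\GL(A)$ is a homology isomorphism for every $r\geq1$. Otherwise it is a homology isomorphism for no $r$.
\end{corollary}

\begin{proof}
Only the last statement remains. Choose a sink or cycle violating (R). Every strongly connected component that contains an edge and leads to it is a single cycle. Moving backwards, we find a sink or cycle $c$ that cannot be reached from any other cycle. If $c$ is a sink, finitely many paths end there. If $c$ is a cycle, finitely many infinite paths eventually run around it. Let $K$ be the algebraic closure of a residue field of $B$. Prefixing and deleting edges defines an action of $A$ on the $K$-span of these paths, and so a unital homomorphism $A\to M_n(K)$ with $n\geq1$.

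Fix an odd prime $\ell$ invertible in $K$. The Chern classes \cite{Gro68} of the representations $\GL_s(A)\to\GL_{sn}(K)$ define classes $c_i\in H^{2i}(\GL(A),\F_\ell)$, which vanish on $\GL_r(A)$ for $i>rn$. Embed $\Z/\ell$ in $\GL_{r\ell}(A)$ by $r$ copies of its regular permutation representation. The total Chern class restricts to
$$\prod_{a\in\F_\ell}(1+a\xi)^{rn}=(1-\xi^{\ell-1})^{rn},$$
where $\xi$ is the polynomial generator in $H^2(\Z/\ell,\F_\ell)$. Hence $c_{rn(\ell-1)}$ is a nonzero class that vanishes on $\GL_r(A)$.
\end{proof}

\begin{corollary}\label{cor:bimodules}
Let $A$ be transversally infinite and let $V$ be an $A$-bimodule. For the conjugation actions and every $r\geq1$,
$$H_*(\GL_r(A),M_r(V))\xrightarrow{\ \cong\ }H_*(\GL(A),M_\infty(V)).$$
\end{corollary}

\begin{proof}
Let $V_\bullet$ be the simplicial bimodule corresponding to $V$ placed in degree $h$. One-sided invertibility lifts modulo nilpotent ideals, so each square-zero extension $A\ltimes V_p$ is transversally infinite. The realization of $p\mapsto B\GL_r(A\ltimes V_p)$ is the Borel construction for the action of $\GL_r(A)$ on $K(M_r(V),h+1)$. Collapse the section $B\GL_r(A)$ to obtain the based homotopy orbit space $Y_r$, for $r\leq\infty$.

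Theorem~\ref{thm:stability}, applied to $A$ and in each simplicial degree, shows that $Y_r\to Y_\infty$ is a homology isomorphism. It is therefore an isomorphism on stable homotopy groups. By Freudenthal's theorem and the homotopy orbit spectral sequence, $\pi^s_{h+1+i}(Y_r)=H_i(\GL_r(A),M_r(V))$ for $i<h$. Since $h$ is arbitrary, the result follows.
\end{proof}

When $\GL(A)$ is acyclic, the right-hand side is stable $K$-theory, which Dundas and McCarthy identify with topological Hochschild homology \cite{DM94}. Thus $H_*(A^\times,V)\cong\mathrm{THH}_*(A,V)$ for $A=L_B(1,2)$ with $B$ regular supercoherent.

\begin{remark}
Let $A=C\otimes\mathcal O_2$, where $C\neq0$ is a unital $C^*$-algebra and the Cuntz algebra $\mathcal O_2$ has generating isometries $e,f$. By density of the algebraic elements, $\|(f^*)^Nae^N\|\to0$ for each $a\in A$. The construction in Lemma~\ref{lem:squeeze} then gives isometries $s_i$ with $\|s_i^*a_ix-1\|<1$, so $A$ is transversally infinite. Its algebraic $K$-groups agree with its topological $K$-groups \cite[Theorem~3.2]{CP14}, which vanish. Hence the discrete group $A^\times$ is acyclic.
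\end{remark}

\section{The Steinberg comparison from rank two on}\label{sec:steinberg}

We write $[x,y]=xyx^{-1}y^{-1}$. For $r\geq3$, the group $\St_r(A)$ is generated by symbols $X_{ij}(a)$, with $i\ne j$ and $a\in A$, which are additive in $a$ and satisfy
\begin{equation}\label{eq:steinberg}
[X_{ij}(a),X_{kl}(b)]=1\quad(j\ne k,\ i\ne l),\qquad[X_{ij}(a),X_{jk}(b)]=X_{ik}(ab)\quad(i\ne k).
\end{equation}
For a unit $u$, put $w_{ij}(u)=X_{ij}(u)X_{ji}(-u^{-1})X_{ij}(u)$, so that $w_{ij}(u)^{-1}=w_{ij}(-u)$. As in \cite[\S10]{Mil71}, the group $\St_2(A)$ is defined by additivity and
\begin{equation}\label{eq:rank-two}
w_{ij}(u)X_{ji}(a)w_{ij}(u)^{-1}=X_{ij}(-uau).
\end{equation}
The canonical map $\phi_r:\St_r(A)\to\GL_r(A)$ sends $X_{ij}(a)$ to the elementary matrix $t_{ij}(a)$, and its image is $E_r(A)$.

\begin{theorem}\label{thm:steinberg}
Let $A$ be transversally infinite and let $r\geq2$. Then $E_r(A)=S(A^r)$, the kernel of $\phi_r$ is central, and stabilization maps this kernel isomorphically onto $K_2(A)$.
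\end{theorem}

Assume from now on that $A$ is transversally infinite. Let $\bP=(P_1,\dots,P_n)$ be a list of large modules with direct sum $M$. For $n\geq2$, let $E(\bP)\subseteq S(M)$ be generated by the block matrices $t_{ij}(a)$ with $a\in\Hom(P_j,P_i)$. For $n\geq3$, define $\St(\bP)$ by generators $x_{ij}(a)$ with these coefficients, subject to additivity and \eqref{eq:steinberg}. Let $\phi:\St(\bP)\to E(\bP)$ be the projection. The elements $w_{ij}(u)$ are defined for isomorphisms $u:P_j\to P_i$. When $P_i=Z$, we write $b_i:Z\to M$ for the inclusion.

\begin{lemma}\label{lem:generation}
For $n\geq2$, one has $E(\bP)=S(M)$.
\end{lemma}

\begin{proof}
Splitting one member of $\bP$ into two large summands does not change $E(\bP)$. Indeed, a map between the two summands factors through another member of the list, so each new generator is a commutator of elements of the old group or already belongs to that group.

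We may therefore assume that $n\geq3$ and $P_1=P_2=Z$. Put $M'=P_2\oplus\dots\oplus P_n$, so that $E(\bP)=E(Z,M')$. Let $g\in S(M')$. By the definition of $K_1$, there are a large module $Y$ and an isomorphism $M'\oplus Y\cong A^m$ under which $g\oplus1\in E_m(A)$. Choose a large $Y'$ with $Y\oplus Y'\cong Z$. Then
$$g\oplus1\oplus1\in E(A,\dots,A,Y')=E(M'\oplus Y,Y')=E(M',Y,Y')=E(M',Y\oplus Y').$$
Thus $E(\bP)$ contains $S(M')$, and hence the whole stabilizer of $b_1$ in $S(M)$. It also contains an element sending $b_1$ to $b_2$. By transitivity on edges, the well-defined map $gb_1\mapsto gE(\bP)$ from the vertices of $X(M)$ onto $S(M)/E(\bP)$ is constant along edges. Connectedness finishes the proof.
\end{proof}

The following facts are standard for free modules; compare \cite[\S\S5 and~9]{Mil71}. Let $\Sigma_k$ be the subgroup generated by the $x_{ij}(a)$ with $i,j\ne k$.

\begin{lemma}\label{lem:weyl}
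Let $n\geq3$. Each group $\Sigma_k\cap\ker\phi$ is central in $\St(\bP)$. If $w=w_{ij}(u)$ and $x$ is a generator, then $wxw^{-1}$ is the generator with matrix $\phi(wxw^{-1})$.
\end{lemma}

\begin{proof}
Let $R_k$ be generated by all $x_{kj}(a)$, and let $C_k$ be generated by all $x_{jk}(a)$. By the relations, these groups are abelian, are normalized by $\Sigma_k$, and are mapped injectively by $\phi$. So $\Sigma_k$ acts on them through its matrix image. For $i,j\ne k$, factoring $a=a'a''$ through $P_k$ gives $x_{ij}(a)=[x_{ik}(a'),x_{kj}(a'')]$. Hence $R_k$ and $C_k$ generate $\St(\bP)$, which proves centrality.

If $x$ involves an index $k\notin\{i,j\}$, the second assertion follows from $w\in\Sigma_k$. The other generators are commutators of two such generators.
\end{proof}

In particular, \eqref{eq:rank-two} holds in every rank, and stabilization is defined on $\St_2(A)$.

\begin{proposition}\label{prop:central}
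If $n\geq5$ and $P_1=P_2=P_3=Z$, then $N=\ker\phi$ is central in $\St(\bP)$.
\end{proposition}

\begin{proof}
Let $T_i=R_i\Sigma_i$ be the subgroup generated by the $x_{jl}(a)$ with $l\ne i$. Comparison of matrices gives $N\cap T_1=N\cap\Sigma_1$. Call this group $N_0$; it is central by Lemma~\ref{lem:weyl}. We show that $N=N_0$.

Write $w_{ij}=w_{ij}(1)$ for $i,j\leq3$. In the coset space $\St(\bP)/T_1$, put $\tilde b_1=T_1$, $\tilde b_2=w_{21}T_1$ and $\tilde b_3=w_{31}T_1$. By Lemma~\ref{lem:weyl}, the stabilizer of $\tilde b_i$ is $T_i$, and $w_{32}w_{21}w_{32}^{-1}=w_{31}$. Since $w_{32}\in T_1$ and $w_{21}\in T_3$,
$$w_{32}(\tilde b_1,\tilde b_2)=(\tilde b_1,\tilde b_3)\qquad\text{and}\qquad w_{21}(\tilde b_1,\tilde b_3)=(\tilde b_2,\tilde b_3).$$
The orbits of $(\tilde b_1,\dots,\tilde b_k)$ for $k=1,2,3$ therefore form a two-dimensional semisimplicial set $\widetilde X$. It is connected, because the stabilizer of the component of $(\tilde b_1,\tilde b_2)$ contains $T_1$ and $T_2$, which together generate $\St(\bP)$.

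The rule $gT_1\mapsto\phi(g)b_1$ maps $\widetilde X$ onto the $2$-skeleton of $X(M)$. For $k\leq3$, Lemma~\ref{lem:generation} applies to $(P_{k+1},\dots,P_n)$. It shows that the stabilizer of $(b_1,\dots,b_k)$ in $S(M)$ is generated by the $t_{jl}(a)$ with $l>k$. These lift to $T_1\cap\dots\cap T_k$. Hence the simplices above any given simplex form a single $N$-orbit. The stabilizer in $N$ of each vertex is a conjugate of $N_0$, and so equals $N_0$.

Thus $N/N_0$ acts freely on the simplices, and $|\widetilde X|$ is a connected covering of the $2$-skeleton with deck group $N/N_0$. The $2$-skeleton is simply connected by Proposition~\ref{prop:frames}, so $N=N_0$.
\end{proof}

We now turn to $\Gamma=\St_r(A)$, with $r\geq2$, and use Greek letters for its indices. Its root subgroups $U_{\alpha\beta}=X_{\alpha\beta}(A)$ embed in $\GL_r(A)$. Let $H$ be the group of elements that have diagonal image and normalize every root subgroup. Then $C=H\cap\ker\phi_r$ centralizes every root subgroup, and is central in $\Gamma$. The element $w_{\alpha\beta}(u)$ permutes the root subgroups by the transposition $(\alpha\,\beta)$, by \eqref{eq:rank-two} if $r=2$ and by Lemma~\ref{lem:weyl} otherwise. Therefore $w_{\alpha\beta}(u)w_{\alpha\beta}(v)\in H$ for all units $u,v$. Put
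$$\Omega_{\alpha\beta}=U_{\beta\alpha}HU_{\alpha\beta}.$$

Choose a large module $A'$ with $A\oplus A'\cong Z$. Then
\begin{equation}\label{eq:ten}
A\cong Z^3\oplus A^4\oplus(A')^3.
\end{equation}
Let $\epsilon_1,\dots,\epsilon_{10}\in A$ be the corresponding idempotents. Let $\pi\in A^\times$ permute the summands cyclically within each of the three displayed groups.

\begin{lemma}\label{lem:gauss}
If $a\in\epsilon_iA\epsilon_j$ and $b\in\epsilon_kA\epsilon_l$, with $(k,l)\ne(j,i)$, then $X_{\alpha\beta}(a)X_{\beta\alpha}(b)\in\Omega_{\alpha\beta}$.
\end{lemma}

\begin{proof}
Abbreviate $X_+=X_{\alpha\beta}$, $X_-=X_{\beta\alpha}$, $w=w_{\alpha\beta}$ and $\Omega=\Omega_{\alpha\beta}$. Suppose that $u$ and $1+uc$ are units, and put $v=u^{-1}+c$. The definition of $w$ gives
$$X_+(u)X_-(c)=w(u)X_+(-u)X_-(v)=w(u)X_+(v^{-1}-u)w(-v^{-1})X_+(v^{-1}).$$
This lies in $U_{\beta\alpha}\,w(u)w(-v^{-1})\,U_{\alpha\beta}\subseteq\Omega$. Since $\Omega HU_{\alpha\beta}=\Omega$, we obtain the following rule. If $u$ is a unit, $\omega\in\Omega$, and the $(\alpha,\alpha)$ entry of $\phi_r(X_+(u)\omega)$ is a unit, then $X_+(u)\omega\in\Omega$.

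Every cycle of $\pi$ has length at least three. Hence each of the conditions $\epsilon_ju^{-1}\epsilon_i=0$ and $\epsilon_lu\epsilon_k=0$ excludes at most one $u\in\{1,\pi,\pi^2\}$. Choose $u$ satisfying both. Then $u^{-1}a$ and $ub$ have square zero, and so does $ab$, because $(k,l)\ne(j,i)$. Thus $a-u$, $1+ub$ and $1+ab$ are units. Apply the rule twice to $X_+(a)X_-(b)=X_+(a-u)X_+(u)X_-(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steinberg}]
Lemma~\ref{lem:generation} gives $E_r(A)=S(A^r)$. Decompose each coordinate of $A^r$ by \eqref{eq:ten}, and let $\bP$ be the resulting list of $10r$ modules. We construct a surjection $\theta:\St(\bP)\to\Gamma/C$ over $E_r(A)$.

Let $c\in\epsilon_iA\epsilon_l$ with $i\ne l$. Write $c=ab$ with $a=\epsilon_i$ and $b=c$, so that $ba=0$. In the coordinates $\alpha,\beta$,
$$t_{\alpha\beta}(a)t_{\beta\alpha}(b)=t_{\beta\alpha}(b)\diag(1+c,1)\,t_{\alpha\beta}(a).$$
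Factorizations of this triangular form are unique. By Lemma~\ref{lem:gauss}, the middle factor belongs to $\phi_r(H)$. Uniqueness also shows that $\Omega_{\alpha\beta}/C$ embeds in $\GL_r(A)$.

The matrix of a generator of $\St(\bP)$ consequently lies in $\phi_r(H)$ or in some $\phi_r(U_{\alpha\beta})$. Define $\theta$ on that generator to be the corresponding element of $H/C$, or the class of the corresponding element of $U_{\alpha\beta}$. Each defining relation has the form $xy=z$ or $xy=zyx$, where $z$ is a generator or $1$, and there are three cases.
\begin{enumerate}
\item One of $x,y$ is sent to $H/C$. Then all terms are sent to a subgroup $HU_{\alpha\beta}/C$, in which the relation can be checked on matrices.
\item The generators $x,y$ are sent to opposite root subgroups $U_{\alpha\beta},U_{\beta\alpha}$. The index restrictions in \eqref{eq:steinberg} allow us to apply Lemma~\ref{lem:gauss}, so the image of $xy$ lies in $\Omega_{\alpha\beta}/C$. So does the image of $zyx$, because $z$ is sent to $H/C$. Again the relation can be checked on matrices.
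\item The generators $x,y$ are sent to root subgroups that are not opposite. The relation is then an instance of additivity or of \eqref{eq:steinberg} in $\Gamma$.
\end{enumerate}
Thus $\theta$ is a homomorphism. It is onto because $A=\sum\epsilon_iA\epsilon_j$.

The group $\Gamma$ is perfect. To see this, let $a\in\epsilon_iA\epsilon_j$ and choose $l\ne i$. Lemma~\ref{lem:large} gives $a=ca'$ with $c\in\epsilon_iA\epsilon_l$. If $h\in H$ has entry $1+c$ in position $\alpha$ and its other diagonal entries are $1$, then $X_{\alpha\beta}(a)=[h,X_{\alpha\beta}(a')]$.

Put $N_r=\ker\phi_r$. By Proposition~\ref{prop:central}, the group $N_r/C=\theta(N)$ is central in $\Gamma/C$. For $z\in N_r$, the map $g\mapsto[z,g]$ is therefore a homomorphism from $\Gamma$ to the central subgroup $C$. It is trivial because $\Gamma$ is perfect. Hence $N_r$ is central.

The five-term sequence now gives a surjection $H_2(E_r(A),\Z)\to N_r$. By naturality, its composite with $N_r\to K_2(A)$ is
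$$H_2(E_r(A),\Z)\longrightarrow H_2(E(A),\Z)\cong K_2(A),$$
where the last isomorphism is that of \cite[\S5]{Mil71}. This composite is bijective by Theorem~\ref{thm:stability}. It follows that $N_r\to K_2(A)$ is bijective.
\end{proof}

\begin{theorem}\label{thm:leavitt-steinberg}
Let $B\ne0$ be regular supercoherent. Then $\St_r(L_B(1,2))\to\GL_r(L_B(1,2))$ is an isomorphism for every $r\geq2$. If $B$ is also finitely presented as a ring, then $L_B(1,2)^\times$ is finitely presented. The groups $\GL_r(L_\Z(1,d))$ are finitely presented for all $r\geq1$ and $d\geq2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:leavitt}, the groups $K_1$ and $K_2$ vanish for $L_B(1,2)$ and are finite for $L_\Z(1,d)$. The first assertion follows from Theorem~\ref{thm:steinberg}. Krsti\'c and McCool prove that $\St_r(A)$ is finitely presented for every finitely presented ring $A$ and $r\geq4$ \cite[Theorem~3]{KM99}. Since $\phi_r$ has finite kernel and cokernel in the present cases, $\GL_r(A)$ is finitely presented for $r\geq4$. The isomorphisms $A^r\cong A^{r+d-1}$ give the remaining ranks.
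\end{proof}

\section{Two counterexamples}\label{sec:counter}

Let $K$ be a field, let $D$ be a nonzero $K$-algebra, and let $1\leq m<n$. The free product $A=D*_KL_K(m,n)$ is obtained from $D$ by adjoining the entries of an $m\times n$ matrix $t$ and of a two-sided inverse $t^{-1}$. We construct an almost invariant set of invertible matrices and use its index character.

Let $\cA$ be the $K$-linear category with two objects $\mathbf m,\mathbf n$ whose morphisms are the matrices over $A$ of the corresponding sizes. Define $\cD$ in the same way from $D$. Since $\cD$ contains all matrix units, adjoining a morphism amounts to adjoining its entries. Thus $\cA$ arises from $\cD$ by freely adjoining the isomorphism $t:\mathbf n\to\mathbf m$. Choose bases of the four morphism spaces of $\cD$, including the two identities. By the diamond lemma \cite{Ber78}, a basis of $\cA$ is given by the composable words
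$$d_0z_1d_1\cdots z_hd_h,\qquad z_i\in\{t,t^{-1}\},$$
in which the $d_i$ are basis elements and neither $t\,1\,t^{-1}$ nor $t^{-1}1\,t$ occurs.

Let $\cA_h$ be the span of the words with at most $h$ letters $t^{\pm1}$, and put $\cA_{-1}=0$. The degree of $b\ne0$ is the least $h$ with $b\in\cA_h$. For this $h$, we say that $b$ \emph{begins with $t$} if $b\in t\cA_{h-1}+\cA_{h-1}$, and that it \emph{ends with $t^{-1}$} if $b\in\cA_{h-1}t^{-1}+\cA_{h-1}$. Either condition forces $h\geq1$.

\begin{lemma}\label{lem:degree}
Let $u,b$ be nonzero and composable. If exactly one of the statements ``$u$ ends with $t^{-1}$'' and ``$b$ begins with $t$'' holds, then $ub\ne0$ and $\deg ub=\deg u+\deg b\geq1$. In particular, an isomorphism begins with $t$ if and only if its inverse ends with $t^{-1}$.
\end{lemma}

\begin{proof}
Suppose that $b$ begins with $t$, so that all its words of top degree start with $1\,t$. Some word of top degree in $u$ does not finish with $t^{-1}1$. The products of such words with the top words of $b$ are distinct basis words of degree $\deg u+\deg b$. All other products have smaller degree. The other case is symmetric.
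\end{proof}

Let $Y$ be the set of isomorphisms in $\cA$ that begin with $t$. For an isomorphism $g:O\to O'$, put
$$\Delta(g)=\{a:O'\to\mathbf m\text{ an isomorphism}\ :\ a\notin Y\text{ and }ag\in Y\}.$$

\begin{lemma}\label{lem:almost}
The sets $\Delta(g)$ have the following properties.
\begin{enumerate}
\item If $gl\in\cD$ for some nonzero morphism $l$ of $\cD$, then $\Delta(g)$ and $\Delta(g^{-1})$ are empty.
\item One has $\Delta(t)=K^\times1_{\mathbf m}$ and $\Delta(t^{-1})=\varnothing$.
\item If $K$ is finite, then every $\Delta(g)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in\Delta(g)$, and put $u=a^{-1}$ and $b=ag$. Then $g=ub$, where $b$ begins with $t$ and $u$ does not end with $t^{-1}$.

(1) The morphism $b^{-1}$ ends with $t^{-1}$, while $b^{-1}(bl)=l$ has degree zero. By Lemma~\ref{lem:degree}, $bl$ begins with $t$. The same lemma then gives $gl=u(bl)$ positive degree, a contradiction. The hypothesis also holds for $g^{-1}$, with $gl$ in place of $l$.

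(2) If $g=t^{\pm1}$, then $\deg u=0$ and $b=td+d'$ with $d,d'\in\cD$. Comparing terms of degree one gives $g=utd$. By the normal form, $g=t$ and $u$ is a scalar. Conversely, the nonzero scalars belong to $\Delta(t)$.

(3) Regard $\cA$ as the ring $M_{m+n}(A)$. There is a derivation $\partial:\cA\to\cA\otimes_K\cA$ that vanishes on $\cD$ and satisfies
$$\partial t=1_{\mathbf m}\otimes t\qquad\text{and}\qquad\partial(t^{-1})=-t^{-1}\otimes1_{\mathbf m},$$
since these values respect the defining relations. Let $R(c)$ be the smallest subspace with $\partial c\in\cA\otimes R(c)$. Put $k=\deg a$ and $h=\deg b$. The Leibniz rule, together with $(\partial u)a=-u\,\partial a$, gives
\begin{equation}\label{eq:support}
R(u)a\subseteq R(a)\subseteq t\cA_{k-1}+\cA_{k-1}\qquad\text{and}\qquad\partial b\in1_{\mathbf m}\otimes b+\cA\otimes\cA_{h-1}.
\end{equation}

We claim that $b\notin R(u)b+\cA_{h-1}$. Otherwise $(1_{\mathbf m}-s)b\in\cA_{h-1}$ for some $s\in R(u)$, which is an endomorphism of $\mathbf m$. By Lemma~\ref{lem:degree}, either $s=1_{\mathbf m}$, or $1_{\mathbf m}-s$ ends with $t^{-1}$. In the first case \eqref{eq:support} says that $a$ begins with $t$, contrary to $a\notin Y$. In the second case $s$ also ends with $t^{-1}$. Then $\deg sa>k$, contrary to \eqref{eq:support}. This proves the claim.

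Choose a linear functional $\psi$ that vanishes on $R(u)b+\cA_{h-1}$ and has $\psi(b)=1$. From $\partial g=(\partial u)b+u\,\partial b$ and \eqref{eq:support} we get $(1\otimes\psi)\partial g=u$. Hence $u$ lies in the span of the left factors in a fixed expression for the tensor $\partial g$. This space is finite dimensional and does not depend on $a$.
\end{proof}

\begin{theorem}\label{thm:counterexample}
Let $D=\F_2\langle x,y\rangle/(yx-1)$ and $A=D*_{\F_2}L_{\F_2}(1,2)$. Then $A^2\cong A$ and $\GL(A)$ is integrally acyclic. However, $\GL_r(A)$ maps onto $\Z$ for every $r\geq1$, and $\phi_r$ is not surjective for any $r\geq2$.
\end{theorem}

\begin{proof}
The algebra $D$ is the Leavitt path algebra of a loop with one exit to a sink. By \cite[Theorem~7.6]{ABC09}, $K(D)$ is the cofiber of $(0,-1):K(\F_2)\to K(\F_2)^2$, so $K_i(D)\cong K_i(\F_2)$. These groups are finitely generated, and the inclusion $\F_2\to D$ is split by $x,y\mapsto1$. The inclusion therefore induces isomorphisms on $K$-groups. For a free product over a field, Waldhausen's theorem \cite{Wal78} gives the exact sequence
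$$\cdots\to K_i(\F_2)\to K_i(D)\oplus K_i(L_{\F_2}(1,2))\to K_i(A)\to K_{i-1}(\F_2)\to\cdots.$$
Since $K_*(L_{\F_2}(1,2))=0$, we obtain $K_i(A)=0$ for $i\geq1$. Thus $\GL(A)$ is acyclic.

By Lemma~\ref{lem:almost}(3), every isomorphism $g$ of $\cA$ has an index
$$\chi(g)=|\Delta(g)|-|\Delta(g^{-1})|=\sum_a\bigl(\mathbf 1_Y(ag)-\mathbf 1_Y(a)\bigr),$$
where $a$ runs over the isomorphisms from the target of $g$ to $\mathbf m$. The sum shows that $\chi(gg')=\chi(g)+\chi(g')$. By Lemma~\ref{lem:almost}(2), $\chi(t)=1$.

Write $t=(e,f)$ and $t^{-1}=(e^*,f^*)^{\mathrm t}$. The idempotent $z=1-xy\in D$ is nonzero and satisfies $yz=zx=0$. Multiplying out shows that
$$t_0=(xey+z,\ xf)\qquad\text{has inverse}\qquad(xe^*y+z,\ f^*y)^{\mathrm t}.$$
Since $t_0(z,0)^{\mathrm t}=z$, Lemma~\ref{lem:almost}(1) gives $\chi(t_0)=0$. The unit $tt_0^{-1}$ therefore has index one, and $\chi:A^\times\to\Z$ is onto. Finally, $\GL_r(A)\cong A^\times$ for every $r$, whereas $E_r(A)$ is generated by involutions and has no quotient $\Z$.
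\end{proof}

The proof of \cite[Proposition~2.3]{Kh26} uses only the Leavitt relations and the acyclicity of the stable group. It applies to this ring and shows that all standard inclusions vanish on positive homology. So the hypothesis on frames in the acyclicity criterion \cite[Theorem~4.1]{Kh26} does not follow from its other hypotheses.

\begin{theorem}\label{thm:mn}
Let $K$ be any field and let $A=L_K(m,n)$ with $2\leq m<n$. Then $E_m(A)$ is strictly smaller than the kernel of $\GL_m(A)\to K_1(A)$.
\end{theorem}

\begin{proof}
Take $D=K$, and write $E_{ij}$ for the matrix units. Since $t_{ij}(a)E_{ii}=E_{ii}$, Lemma~\ref{lem:almost}(1) shows that right multiplication by $E_m(A)$ preserves $Y\cap\GL_m(A)$. As $1\notin Y$, the group $E_m(A)$ does not meet $Y$. On the other hand,
$$t(I_n+E_{12})t^{-1}=I_m+tE_{12}t^{-1}$$
has trivial class in $K_1(A)$, and it belongs to $Y$ because $E_{12}$ is not a scalar.
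\end{proof}

\end{document}
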